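\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\leg}[2]{\big(\frac{#1}{#2}\big)}

\begin{document}
\title[Shintani's zeta function and Euler products]
{An elementary proof that Shintani's zeta function is not a finite sum of Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Thorne's theorem that neither Shintani zeta function of binary cubic
forms is a finite sum of Euler products. The proof treats both signs of the discriminant at once, and it uses
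no class field theory and no density theorems.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to show, {\itshape directly from the definition}, that Shintani's zeta functions
are not finite sums of Euler products.

The Dirichlet series counting quadratic fields of a given sign is such a sum. Wright \cite{W} generalized this
fact considerably, and he raised the question of an analogue for binary cubic forms. To state the question, write
$f = (a,b,c,d)$ for the form $au^3 + bu^2v + cuv^2 + dv^3$, so that
\begin{equation}\label{eqn_disc}
\Disc(f) = b^2c^2 - 4ac^3 - 4b^3d - 27a^2d^2 + 18abcd.
\end{equation}
A matrix $\gamma \in \GL_2(\Q)$ acts by $(\gamma \cdot f)(u,v) = f((u,v)\gamma)/\det\gamma$, and this multiplies
the discriminant by $(\det \gamma)^2$. From now on, forms have integer coefficients. For $D \neq 0$ put
\begin{equation}
h(D) := \sum_{f} \frac{1}{|\Stab(f)|},
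\end{equation}
where $f$ runs over the finitely many $\SL_2(\Z)$-classes of forms of discriminant $D$, and $\Stab(f)$ is the
(finite) stabilizer in $\SL_2(\Z)$. The zeta functions of Shintani \cite{S} are
\begin{equation}
\xi^{\pm}(s) := \sum_{n \geq 1} h(\pm n) n^{-s}.
\end{equation}
Thorne showed that the answer to Wright's question is no.

\begin{theorem}[Thorne \cite{T}]\label{thm_main}
Neither $\xi^+(s)$ nor $\xi^-(s)$ is a finite sum of Euler products. That is, for neither sign do there exist
$c_1, \dots, c_k \in \C$ and multiplicative functions $b_1, \dots, b_k$ with
\begin{equation}\label{eqn_rep}
h(\pm n) = \sum_{i=1}^k c_i b_i(n) \qquad \text{for all } n \geq 1.
\end{equation}
\end{theorem}

The $b_i$ may be complex valued, and no growth condition is imposed on them.

The proof in \cite{T}, which is the only earlier one we know of, applies linear algebra to the differences
$h(Dp^2) - h(D)$, for discriminants $D$ which belong to no cubic field. Such $D$ are supplied by the
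Davenport--Heilbronn theorem in arithmetic progressions \cite{TT}. The differences are then evaluated with the
formulas of Datskovsky--Wright \cite{DW} and Cohen--Morra \cite{CM}. Positive discriminants require a further
argument from class field theory, together with the Chebotarev density theorem.

We study the same differences, but we need none of these tools. The following statement is enough, and we
prove it by a change of variables.

\begin{theorem}\label{thm_compare}
Let $p \equiv 1 \pmod 3$ be a prime, and let $D$ be an integer not divisible by $p$.
\begin{enumerate}[\upshape (i)]
\item If $\leg{D}{p} = -1$, then $h(Dp^2) = h(D)$.
\item If every form of discriminant $D$ has three roots in $\PP^1(\F_p)$, then $h(Dp^2) \geq 3h(D)$.
\end{enumerate}
\end{theorem}

Here is how Theorem \ref{thm_main} follows. If \eqref{eqn_rep} held, then finitely many of the equations
$h(Dp^2) = h(D)$, for primes $p \equiv 1 \pmod 3$ not dividing $D$, would imply all of the others. By (i), a
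single $D$ satisfies any finite set of these equations. By (ii), the equation fails for that $D$ at a prime
modulo which all of its forms split.

\medskip
\noindent
{\bf Closing remarks.} The saving comes from the order of the choices. In \cite{T} one constructs $k$
discriminants and then $k$ primes, and the behavior of each prime at each discriminant is prescribed. Here we
choose finitely many primes, then one discriminant, and then one more prime. The discriminant is subject only to
congruences and a sign, and we need to know nothing about its forms except that one exists. The last prime is
only asked to split, so Euclid's argument produces it.

\section{Acknowledgments}
The idea of testing \eqref{eqn_rep} against $h(Dp^2) - h(D)$ for $p \equiv 1 \pmod 3$ is Thorne's \cite{T}.
Earlier, Ohno, Taniguchi, and Wakatsuki \cite{OTW} had checked from a table of coefficients that neither of
$\sqrt{3}\xi^+(s) \pm \xi^-(s)$ is a single Euler product.

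We claim no novelty for the ingredients of our argument. The change of variables in Section \ref{sec_compare} is
the passage from a cubic ring to its subrings of index $p$, as in Bhargava, Shankar, and Tsimerman
\cite[Propositions 15 and 16]{BST}. Theorem \ref{thm_compare} is an easy case of the discriminant-reducing
identities developed in \cite[Section 9]{BST}, \cite[Section 7]{BTT}, and \cite[Section 6]{OD}. The congruence
\eqref{eqn_eis} is a classical restriction on totally ramified primes (see Hasse \cite{Ha}), and the count of roots
which follows it is a case of Stickelberger's parity theorem. Lemma \ref{lem_split} rests on an argument of
Schur; see \cite{GB}. Each of these facts is proved below in the form we need.

\section{Proof of Theorem \ref{thm_compare}}\label{sec_compare}
The group $\SL_2(\Z)$ acts transitively on $\PP^1(\F_p)$ by right multiplication, and the stabilizer of $(0:1)$ is
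$\Gamma_0(p)$. Consider the $\Gamma_0(p)$-stable sets
\begin{align*}
A &:= \{ (a,b,c,d) \text{ of discriminant } D \ : \ p \mid d \}, \\
B &:= \{ (a,b,c,d) \text{ of discriminant } Dp^2 \ : \ p \mid c, \ p \mid d \}.
\end{align*}
The divisibility conditions say that $(0:1)$ is a root, respectively a multiple root, modulo $p$. Write $m(A)$ and
$m(B)$ for the numbers of $\Gamma_0(p)$-orbits, each orbit being weighted by the reciprocal of the order of its
stabilizer in $\Gamma_0(p)$. If $\omega_p(f)$ denotes the number of roots of $f$ in $\PP^1(\F_p)$, then
\begin{equation}\label{eqn_mass}
m(A) = \sum_{f} \frac{\omega_p(f)}{|\Stab(f)|}, \qquad m(B) = h(Dp^2),
\end{equation}
where the sum is over the $\SL_2(\Z)$-classes of discriminant $D$.

Indeed, both sides of the first equation give the weighted number of $\SL_2(\Z)$-orbits of pairs $(f, \alpha)$,
where $\Disc(f) = D$ and $\alpha \in \PP^1(\F_p)$ is a root of $f$. On the left we have moved $\alpha$ to $(0:1)$.
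On the right we have fixed $f$ and applied the orbit-stabilizer theorem to the action of $\Stab(f)$ on its roots.
The second equation is the same count for multiple roots, because a form of discriminant $Dp^2$ has exactly one.
To see this, note that such a form is nonzero modulo $p$, as $p^4 \nmid Dp^2$. It has a multiple root over
$\overline{\F}_p$, which is unique since the degree is $3$, and is therefore defined over $\F_p$.

Now the matrix $w = \left(\begin{smallmatrix} 0 & -1 \\ p & 0 \end{smallmatrix}\right)$ normalizes $\Gamma_0(p)$,
multiplies discriminants by $p^2$, and acts by
\[
w \cdot (a,b,c,d) = (-d/p, \ c, \ -pb, \ p^2 a).
\]
Thus it maps $A$ bijectively onto the set of forms in $B$ whose last coefficient is divisible by $p^2$, and it
respects orbits and the orders of stabilizers. Hence $m(B) \geq m(A)$, which by \eqref{eqn_mass} proves (ii).

For (i), assume that $\leg{D}{p} = -1$. A form in $B$ but not in $w \cdot A$ can be written as $(a,b,pc,pd)$
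with $p \nmid d$. Reducing \eqref{eqn_disc} modulo $p^2$ gives $4pb^3d \equiv 0$, so that $p \mid b$. Reducing it
modulo $p^3$ and dividing by $p^2$ then gives
\begin{equation}\label{eqn_eis}
D \equiv -3 (3ad)^2 \pmod p.
\end{equation}
This is impossible, as $-3$ is a square modulo $p$. Therefore $B = w \cdot A$ and $m(B) = m(A)$.

It remains to check that $\omega_p(f) = 1$ for each $f$ of discriminant $D$. Otherwise $f$ would be irreducible or
totally split over $\F_p$, and in both cases it would split into linear factors over $\F_{p^3}$. Then $D$ would be
a square in $\F_{p^3}$, and hence in $\F_p$ because the extension has odd degree. So $\omega_p(f) = 1$, and
\eqref{eqn_mass} yields $h(Dp^2) = h(D)$. \qed

\section{Proof of Theorem \ref{thm_main}}
We first find a prime to which Theorem \ref{thm_compare}(ii) applies.

\begin{lemma}\label{lem_split}
For each $D \neq 0$ there is a prime $q \equiv 1 \pmod 3$, not dividing $D$, such that every form of discriminant
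$D$ has three roots in $\PP^1(\F_q)$.
\end{lemma}

\begin{proof}
Factor one form from each class of discriminant $D$ into linear forms over $\overline{\Q}$. The finitely many
coefficients of these linear forms, together with a root of $x^2 + x + 1$, lie in a ring $R = \Z[\theta, 1/N]$,
where $\theta$ is a nonzero algebraic integer and $N$ is a positive multiple of $3D$. Let $g$ be the minimal
polynomial of $\theta$, and put $e = g(0) \neq 0$. For a large integer $t$, the integer $g(eNt)/e$ is congruent to
$1$ modulo $N$ and exceeds $1$ in absolute value, so it has a prime factor $q \nmid N$. Then $\theta \mapsto eNt$
defines a homomorphism $R \to \F_q$. It follows that $x^2 + x + 1$ has a root in $\F_q$, and $q \equiv 1 \pmod 3$
since $q \neq 3$. It also follows that our forms split over $\F_q$, with distinct roots since $q \nmid D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
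Fix a sign and suppose that \eqref{eqn_rep} holds. To each prime $p \equiv 1 \pmod 3$ attach the vector
\[
v_p := \big(b_1(p^2) - 1, \ \dots, \ b_k(p^2) - 1\big) \in \C^k.
\]
As $\C^k$ has finite dimension, there is a finite set $S$ of these primes such that the $v_p$ with $p \in S$ span
the same space as all of the $v_p$.

By the Chinese remainder theorem, there is an integer $D \equiv 1 \pmod 4$ of our sign with $\leg{D}{p} = -1$ for
all $p \in S$. The form $\big(0, 1, 1, \frac{1-D}{4}\big)$ has discriminant $D$, so $h(D) > 0$. Define a linear
functional on $\C^k$ by $\ell(x) := \sum_i c_i b_i(|D|) x_i$. Since the $b_i$ are multiplicative,
\begin{equation}\label{eqn_ell}
\ell(v_p) = h(Dp^2) - h(D) \qquad \text{whenever } p \nmid D.
\end{equation}
By Theorem \ref{thm_compare}(i) we have $\ell(v_p) = 0$ for $p \in S$, and hence for every prime
$p \equiv 1 \pmod 3$. But for the prime $q$ of Lemma \ref{lem_split}, Theorem \ref{thm_compare}(ii) gives
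$\ell(v_q) \geq 2h(D) > 0$. This is a contradiction.
\end{proof}

\subsection{Generalizations}
Thorne extends his theorem to two other kinds of Dirichlet series, and our argument covers these too.

\medskip
\noindent
{\itshape Cubic fields.} Let $\nu(D)$ count the cubic fields of discriminant $D$, with arbitrary positive weights.
Then neither of the series $\sum_n \nu(\pm n) n^{-s}$ is a finite sum of Euler products.

We use the standard fact that, for a cubic field $K$ and a prime $p > 3$, the following are equivalent: $p^2$
exactly divides $\Disc(K)$; $p$ is totally ramified in $K$; and $\mathcal{O}_K \otimes \Z_p$ is generated by a root
of an Eisenstein cubic. The computation leading to \eqref{eqn_eis}, applied to this cubic, shows that
$\nu(Dp^2) = 0$ if $p \equiv 1 \pmod 3$ and $\leg{D}{p} = -1$.

Suppose that $\nu(\pm n) = \sum_i c_i b_i(n)$, and choose $S$ as above, now for the vectors $v_p := (b_i(p^2))_i$.
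Take a prime $q \equiv 1 \pmod 3$ outside $S$, and put $t = q\prod_{p \in S} p$. Let $r$ be a multiple of $q$ which
is a nonresidue modulo each $p \in S$, and for which $4r^3 - 27t^2$ has our sign. The polynomial $x^3 - rx + t$ is
Eisenstein at $q$, so it defines a cubic field of discriminant $Dq^2$ with $q \nmid D$. Since $4r^3 - 27t^2$ is $D$
times the square of an integer, $D$ has our sign and is a nonresidue modulo each $p \in S$. With $\ell$ as before,
$\ell(v_p) = \nu(Dp^2) = 0$ for all $p \in S$, whereas $\ell(v_q) = \nu(Dq^2) > 0$. This is again a contradiction.

\medskip
\noindent
{\itshape Combinations of the two signs.} No series $C_+ \xi^+(s) + C_- \xi^-(s)$, with $C_+, C_- \in \C$ not both
zero, is a finite sum of Euler products. Choose a sign with $C_{\pm} \neq 0$, and scale so that $C_{\pm} = 1$. Our
proof used \eqref{eqn_rep} only for $n$ with $\pm n \equiv 1 \pmod 4$. For these $n$ we have $h(\mp n) = 0$,
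because $\Disc(f) \equiv (ad + bc)^2 \pmod 4$. The $n$th coefficient of the combination is therefore $h(\pm n)$,
and the proof applies as it stands.

\end{document}
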